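\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}

\title{A note on the KK classification of extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{para}[thm]{}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\Mul}{\mathcal{M}}
\newcommand{\ee}{\mathbf{Ext}}
\DeclareMathOperator{\Ideal}{Ideal}
\DeclareMathOperator{\Prim}{Prim}

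\numberwithin{equation}{thm}

\begin{document}

\begin{abstract}
Let $\A$ be a separable nuclear C*-algebra and $\B$ a nonunital separable simple $\Z$-stable C*-algebra. Ng and Wang used KK theory to classify the essential extensions
$$0 \rightarrow \B \rightarrow \E \rightarrow \A \rightarrow 0$$
with large complement in two situations: i.\ full extensions with properly infinite corona algebra; ii.\ arbitrary extensions with purely infinite corona algebra. We give one direct proof of both theorems, including their more general versions. It uses no classification theorem for *-homomorphisms, and only the definition and first properties of KK.
\end{abstract}

\maketitle

\section{Introduction}

The classification of extensions by K theoretic invariants began with the work of Brown, Douglas and Fillmore (BDF) on essentially normal operators (\cite{BDF}). Kasparov carried the theory over to general stable ideals, where it classifies the absorbing extensions (\cite{Kasparov}). To go beyond absorbing extensions, one asks that the corona algebra $\C(\B) = \Mul(\B)/\B$ resemble the Calkin algebra. Lin determined when the corona algebra of a simple C*-algebra is simple purely infinite (\cite{LinScale}, \cite{LinCorona}). In that setting, Gabe, Lin and Ng showed that $KK(\A, \C(\B))$ classifies the nonunital essential extensions by a separable nuclear C*-algebra $\A$ (\cite{GLN}; see also \cite{Ng}).

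Ng and Wang then treated nonsimple corona algebras (\cite{NW1}). For extensions with large complement, they obtained the following group isomorphisms.
\begin{enumerate}
\item[i.] $\ee_{fpi}(\A, \B) \cong KK(\A, \C(\B))$ when $\C(\B)$ is properly infinite and $K_1$-injective. Here the extensions are full and purely infinite. For $\Z$-stable $\B$, this accounts for all full extensions.
\item[ii.] $\ee_{\sigma}(\A, \B) \cong KK(X; \A, \C(\B))$ when $\B$ is separable, simple and pure, and $\C(\B)$ is purely infinite. Here the extensions generate the same ideals as a given extension $\sigma$, and $X = \Prim(\C(\B))$.
\end{enumerate}
Their proof starts from earlier Voiculescu type theorems and the group structure on $\ee$. It shows that the extensions are strongly $O_\infty$-stable, and then applies Gabe's existence and uniqueness theorems (\cite{Gabe} Theorems A, B, F and Proposition 15.6), which are the results behind the classification of nuclear $O_\infty$-stable C*-algebras. The sequel \cite{NW2} varies this argument to classify general strongly $O_\infty$-stable extensions, and refers to \cite{NW1} to check that hypothesis in cases i.\ and ii. We do not treat that generalization.

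This note proves i.\ and ii.\ directly (Theorems \ref{thm:Full}, \ref{thm:Z} and \ref{thm:PI}). There are two main steps. First, we view an extension as a bimodule and show that it contains an exact copy of every representation allowed in a KK cocycle (Proposition \ref{prop:Embed}). The copy need not be complemented, but compact perturbations can still be moved along it, and this gives existence by a single formula. Second, an explicit $2 \times 2$ matrix turns a homotopy of cocycles into a path of unitaries (Proposition \ref{prop:Stable}). Moving this path along the same kind of copy gives uniqueness. The group structure on $\ee$ comes out as a consequence.

These steps rest on textbook material. In particular, we do not need the Kasparov product, Kasparov's technical theorem, or the equivalence of homotopy and operator homotopy. A few deeper results are quoted at the end, only to check hypotheses. Kirchberg's embedding theorem shows that a full extension exists. Results of Farah--Szab\'o and R{\o}rdam translate $\Z$-stability, and results of Kaftal--Ng--Zhang translate quasicontinuity of the scale, into properties of $\C(\B)$.

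Several ideas are borrowed. The overall plan of absorption followed by stable uniqueness is that of Kirchberg and Gabe (\cite{Kirchberg}, \cite{Gabe}). Lemma \ref{lem:Glue} is a form of a principle of Manuilov--Thomsen and Phillips--Weaver (\cite{MT}, \cite{PW}), which is also used in \cite{GLN} and \cite{NW1}. Proposition \ref{prop:Embed} is a Voiculescu type theorem, close to the one in \cite{NW2} Section 2, where the alternation between two orthogonal families also appears. Its convexity step is a variant of \cite{KRHomotopy} Section 4. The statement of Proposition \ref{prop:Stable} is a case of the stable uniqueness theorem of Lin and Dadarlat--Eilers (\cite{LinStable}, \cite{DE}; see \cite{Gabe} and \cite{Szabo} for ideal related versions and other treatments). Our proof of it combines the old device of shifting a discretized homotopy (cf.\ \cite{Phillips}) with paths of vanishing propagation (cf.\ \cite{DWW}), in a matrix modelled on the formula for a Kasparov product.

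\section{Some preliminaries}

\begin{para} \label{para:Standing}
Throughout, $\A$ is a separable nuclear C*-algebra, and $\B$ is a nonunital $\sigma$-unital C*-algebra whose corona algebra $\Q = \C(\B)$ is properly infinite. We fix isometries $S_1, S_2, \ldots$ in $\Q$ with pairwise orthogonal ranges.

An \emph{extension} is a *-homomorphism $\phi : \A \rightarrow \Q$. It is \emph{essential} if it is injective, and \emph{full} if $\Ideal(\phi(a)) = \Q$ whenever $a \neq 0$. It has \emph{large complement} if $\phi(\A) s = 0$ for some isometry $s \in \Q$. Two extensions are \emph{unitarily equivalent} if they are conjugate by the image of a unitary of $\Mul(\B)$. The \emph{BDF sum} is $\phi \dotplus \psi = S_1 \phi(\cdot) S_1^* + S_2 \psi(\cdot) S_2^*$; we keep $\oplus$ for direct sums.

Let $\A^+$ be $\A$ with a new unit adjoined. We extend *-homomorphisms unitally to $\A^+$ without changing their names. If $s$ is as above, then
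\begin{equation} \label{equ:Scalar}
s^* \phi(\lambda 1 + a) s = \lambda 1 \qquad (\lambda \in \mathbb{C},\ a \in \A).
\end{equation}
\end{para}

\begin{para} \label{para:Cuntz}
For positive elements, $a \preceq b$ means that $x_n^* b x_n \rightarrow a$ for some sequence $\{x_n\}$. In that case, for each $\epsilon > 0$ there is an $x$ with $x^* b x = (a - \epsilon)_+$. In particular, $1 \preceq b$ gives $x^* b x = 1$ for some $x$. The element $b$ is \emph{properly infinite} if $b \oplus b \preceq b$, and then $a \preceq b$ for every positive $a \in \Ideal(b)$. (See \cite{KR} Propositions 2.6 and 3.5.) An extension $\phi$ is \emph{purely infinite} if $\phi(a) \oplus \phi(a) \preceq \phi(a)$ for all $a \in \A_+$.
\end{para}

\begin{para} \label{para:Ext}
Let $\sigma$ be a purely infinite essential extension. Let $\cS_\sigma$ be the set of purely infinite extensions $\phi$ with large complement such that
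$$\Ideal(\phi(a)) = \Ideal(\sigma(a)) \quad \text{for all } a \in \A,$$
and let $\ee_\sigma(\A, \B)$ be $\cS_\sigma$ modulo unitary equivalence. Note that $S_1 \sigma(\cdot) S_1^* \in \cS_\sigma$.

If $\theta \in \cS_\sigma$, and $\psi$ is any extension with $\psi(a) \in \Ideal(\sigma(a))$ for all $a$, then $\theta \dotplus \psi \in \cS_\sigma$. Indeed, this sum annihilates $S_3$, and its value at $a \in \A_+$ is Cuntz equivalent to $\theta(a)$ by \ref{para:Cuntz}.
\end{para}

\begin{para} \label{para:Modules}
For a Hilbert $\Q$-module $E$, we write $\Ll(E)$ and $\Kk(E)$ for the adjointable and the compact operators. Put $H = \ell^2(\Q)$, so that $\Kk(H) = \Q \otimes \K$ and $\Ll(H) = \Mul(\Q \otimes \K)$. A \emph{representation} on $E$ is a *-homomorphism $\rho : \A \rightarrow \Ll(E)$. Thus an extension is a representation on $\Q$. We write $\rho \cong \rho'$ if a unitary of Hilbert modules intertwines $\rho$ and $\rho'$.

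An \emph{embedding} of $(E, \rho)$ in $(E', \rho')$ is a $\Q$-linear map $V : E \rightarrow E'$ which preserves inner products and satisfies $V \rho(a) = \rho'(a) V$. \emph{We do not require $V$ to have an adjoint.} The norm of a finite sum of rank one operators $|\xi\rangle\langle\eta|$ depends only on the inner products of the vectors involved. Hence $|\xi\rangle\langle\eta| \mapsto |V\xi\rangle\langle V\eta|$ defines a *-homomorphism $j_V : \Kk(E) \rightarrow \Kk(E')$. On rank one operators, one checks that
\begin{equation} \label{equ:j}
j_V(k) V = V k, \qquad \rho'(a) j_V(k) = j_V(\rho(a) k), \qquad j_V(k) \rho'(a) = j_V(k \rho(a)).
\end{equation}
\end{para}

\begin{para} \label{para:KK}
Let $X = \Prim(\Q)$. An open subset of $X$ determines an ideal $\J$ of $\Q$, and so an ideal $\sigma^{-1}(\J)$ of $\A$. These are the actions of $X$ used in \cite{NW1}. For them, a representation $\rho$ is weakly $X$-equivariant exactly when
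$$\langle \xi, \rho(a) \eta \rangle \in \Ideal(\sigma(a)) \quad \text{for all } a, \xi, \eta.$$
We simply call such a $\rho$ \emph{equivariant}. Direct sums and restrictions to invariant submodules preserve this property.

A \emph{cocycle} is a pair $(\alpha, \beta)$ of equivariant representations on $H$ with $\alpha(a) - \beta(a) \in \Kk(H)$ for all $a$. A \emph{homotopy} is a family $\{(\alpha_t, \beta_t)\}_{t \in [0,1]}$ of cocycles such that $\alpha_t(a)$ and $\beta_t(a)$ are strictly continuous in $t$, and $\alpha_t(a) - \beta_t(a)$ is norm continuous in $t$. The homotopy classes $[\alpha, \beta]$ form the abelian group $KK(X; \A, \Q)$ under direct sum. An equivariant extension $\phi$ has the class $[\phi] = [\phi \oplus 0, 0]$.

We use two elementary rules. A class is unchanged if both entries are conjugated by one unitary or enlarged by a zero summand; and $[\psi \oplus 0, \theta \oplus 0] = [\psi] - [\theta]$. The first rule gives $[\phi \dotplus \psi] = [\phi] + [\psi]$. (See \cite{JT} Section 4.1 and \cite{Gabe} Section 12.3.) If $\sigma$ is full, then every representation is equivariant, and the group is $KK(\A, \Q)$.
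\end{para}

Apart from the lifting of unitaries homotopic to $1$, the next lemma is the only property of corona algebras needed in Section \ref{sect:Common}. It also applies to $\M_2(\Q) = \C(\M_2(\B))$.

\begin{lem} \label{lem:Glue} (Cf.\ \cite{PW} Proposition 1.4 and \cite{MT}.)
Let $P_1, P_2, \ldots$ be noncommutative polynomials in a variable and its adjoint, with coefficients in $\Q$. Suppose that $\{x_r\}_{r \geq 1}$ is a bounded norm continuous path in $\Q$ with $\lim_{r \rightarrow \infty} P_k(x_r) = 0$ for each $k$.

Then there is an $x \in \Q$ with $P_k(x) = 0$ for all $k$.
\end{lem}

\begin{proof}
Choose $r_n \rightarrow \infty$ with $x_{r_{n+1}} - x_{r_n} \rightarrow 0$, and lift the $x_{r_n}$ to a bounded sequence $Y = (Y_n)$ in $\Mul(\B)$. Lift the coefficients too, obtaining polynomials $\widetilde{P}_k$. Let $\{e_n\}$ be an approximate unit of $\B$, quasicentral for these lifts, with $e_{n+1} e_n = e_n$. Put $e_0 = 0$ and $f_n = (e_n - e_{n-1})^{1/2}$. The $f_n$ commute, $f_m f_n = 0$ for $|m - n| > 1$, and $\sum f_n^2 = 1$ strictly.

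For $b \in \Mul(\B)$, the numbers $\| b (1 - e_n)^{1/2} \|$ tend to the norm of the image of $b$ in $\Q$. So, after passing to a subsequence of $\{e_n\}$, we have $\sum_n \| [f_n, c] \| < \infty$ for each lifted coefficient $c$, and each of
$$[f_m, Y_n], \qquad (Y_m - Y_n) f_n, \qquad (Y_m - Y_n)^* f_n, \qquad \widetilde{P}_k(Y_n) f_n$$
tends to $0$ as $n \rightarrow \infty$ with $|m - n| \leq 1$.

For a bounded sequence $Z$ in $\Mul(\B)$, put $T(Z) = \sum f_n Z_n f_n$, a strictly convergent sum. Since $T(Y) f_n = \sum_{|m - n| \leq 1} f_m Y_m f_n f_m$, we get $T(Y) f_n - f_n Y_n \rightarrow 0$. Therefore
$$T(Y) T(Z) - T(YZ) = \sum_n \big( T(Y) f_n - f_n Y_n \big) Z_n f_n \in \B,$$
because the terms tend to $0$, and distinct terms with indices congruent modulo $4$ are orthogonal. The same holds for $Y^*$. Summability of the commutators gives $c T(Z) - T(cZ) \in \B$. As $T(1) = 1$, induction on the length of monomials shows that $\widetilde{P}_k(T(Y)) - T(\widetilde{P}_k(Y)) \in \B$. Finally, $T(\widetilde{P}_k(Y)) \in \B$ by the same orthogonality argument. Let $x$ be the image of $T(Y)$.
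\end{proof}

\begin{para} \label{para:Join}
To \emph{join} a sequence $\{x_n\}$ is to form the path $x_{n+t} = \sqrt{1-t}\, x_n + \sqrt{t}\, x_{n+1}$, $0 \leq t \leq 1$. If $x_n^* b x_{n+1} = x_{n+1}^* b x_n = 0$, then $x_{n+t}^* b x_{n+t}$ is a convex combination of $x_n^* b x_n$ and $x_{n+1}^* b x_{n+1}$.
\end{para}

We will verify $K_1$-injectivity with the following variation on an argument of Cuntz (\cite{Cuntz}; see also \cite{BRR} Section 2).

\begin{lem} \label{lem:K1}
Let $u \in \Q$ be a unitary with $[u] = 0$ in $K_1(\Q)$ and $1 \preceq |1 + u|^2$.

Then $u$ is homotopic to $1$.
\end{lem}

\begin{proof}
Choose $x$ with $x^* |1 + u|^2 x = 1$, and put $y_t = (1 - t + tu) x$ for $t \in [0,1]$. Since $|1 - t + tz| \geq |1 + z|/2$ on the unit circle, $y_t^* y_t \geq 1/4$. So $s_t = y_t |y_t|^{-1}$ is a path of isometries, and $s_1 = u s_0$. Let $p = 1 - s_0 s_0^*$, and take a unitary path $\{w_t\}$ with $w_0 = 1$ and $w_t p w_t^* = 1 - s_t s_t^*$. The unitaries $(s_t s_0^* + w_t p)^* u$ connect $u$ to a unitary $v$ with $v s_0 = s_0$, that is, with $v - 1 \in p \Q p$.

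For some $n$, $v \oplus 1_n$ is homotopic to $1_{n+1}$. As $1 - p$ is equivalent to $1$, we have $(1 - p) \oplus 1_n \preceq 1 - p$. Hence there is a row $T \in \M_{1, n+1}(\Q)$ with $T^* T = 1_{n+1}$ and $T (p \oplus 0) = (p, 0, \ldots, 0)$. The map $y \mapsto 1 + T (y - 1) T^*$ carries the homotopy to one from $v$ to $1$ in $\Q$.
\end{proof}

\section{Classifying extensions: The common argument} \label{sect:Common}

Fix $\sigma$ as in \ref{para:Ext}. We derive the classification from a condition on pure states, which will be checked for the two cases in Lemmas \ref{lem:FullAmple} and \ref{lem:PIAmple}.

\begin{para} \label{para:States}
For a pure state $\omega$ of $\A^+$, let $L_\omega = \{ a : \omega(a^* a) = 0 \}$. Kadison's transitivity theorem (\cite{Dixmier} 2.8.3 and 2.9.1) gives
\begin{equation} \label{equ:Kadison}
L_\omega^* + L_\omega = \ker \omega, \qquad L_\omega^* + L_{\omega'} = \A^+ \quad \text{if $\omega$ and $\omega'$ are inequivalent}.
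\end{equation}
For the second identity, write $a = ca + (1 - c) a$, where $c = c^*$ kills the cyclic vector of $\omega$ and fixes the image of $a$ in the GNS space of $\omega'$.

Given an extension $\phi$, we also put
$$\I_\omega = \bigcap \{ \Ideal(\phi(a)) : a \in \A^+,\ \omega(a) \neq 0 \}.$$
\end{para}

\begin{df} \label{df:Ample}
An extension $\phi$ is \emph{ample} if
\begin{enumerate}
\item[(a)] only finitely many ideals have the form $\Ideal(\phi(a))$ with $a \in \A^+$, and
\item[(b)] for each pure state $\omega$ of $\A^+$, there are $x_{\omega, 0}, x_{\omega, 1} \in \Q$ with $x_{\omega, 0}^* x_{\omega, 1} = 0$ such that, for $k = 0, 1$,
$$\phi(L_\omega) x_{\omega, k} = 0 \quad \text{and} \quad q \preceq x_{\omega, k}^* x_{\omega, k} \text{ for every positive } q \in \I_\omega.$$
\end{enumerate}
\end{df}

\begin{prop} \label{prop:Embed}
Let $\phi \in \cS_\sigma$ be ample.

Then every equivariant representation $\rho$ on $H$ embeds in $(\Q, \phi)$.
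\end{prop}

\begin{proof}
Let $\Omega$ contain one pure state of $\A^+$ from each equivalence class. For $\omega \in \Omega$, call a map $\A^+ \rightarrow \Q$ \emph{$\omega$-elementary} if it has the form
\begin{equation} \label{equ:Elementary}
a \mapsto \sum_{i,j=1}^n \omega(c_i^* a c_j)\, y_i^* y_j \qquad (c_i \in \A^+,\ y_i \in \I_\omega).
\end{equation}
A sum of two $\omega$-elementary maps is $\omega$-elementary: multiply the two lists of $y_i$ on the left by $S_1$ and $S_2$ respectively, and concatenate.

\smallskip
\emph{Step 1. Let $\gamma : \A^+ \rightarrow \Q$ be completely positive, with $\gamma(a) \in \Ideal(\phi(a))$ for all $a$. Then $\gamma$ is a point-norm limit of finite sums of elementary maps.}

These sums form a convex cone. By the Hahn--Banach theorem, it suffices to approximate $\gamma$ in the point-weak* topology of maps into $\Q^{**}$. The central supports of the ideals in \ref{df:Ample}(a) generate a finite dimensional unital subalgebra of the centre of $\Q^{**}$. So it suffices to approximate $z \gamma(\cdot)$, where $z$ is a minimal projection of this subalgebra.

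Let $\J = \{ a \in \A^+ : z \phi(a) = 0 \}$. By hypothesis, $z \gamma(\cdot)$ factors through $\A^+/\J$, which is nuclear. Hence it is a point-norm limit of compositions $\eta \circ \mu$ of completely positive maps $\mu : \A^+/\J \rightarrow \M_n$ and $\eta : \M_n \rightarrow z \Q^{**}$. Taking the square root of the positive matrix $[\eta(e_{ij})]$ shows that $\eta$ is a finite sum of maps $[m_{ij}] \mapsto \sum m_{ij} y_i^* y_j$ with $y_i \in z \Q^{**}$. Next, apply the Krein--Milman theorem to the positive functional $[a_{ij}] \mapsto \sum \mu(a_{ij})_{ij}$ on $\M_n(\A^+/\J)$. It shows that $\mu$ is a pointwise limit of finite sums of maps $a \mapsto [\omega(c_i^* a c_j)]$, where $\omega \in \Omega$ vanishes on $\J$.

For such an $\omega$, if $\omega(a) \neq 0$ then $z \phi(a) \neq 0$, and so $z \in \Ideal(\phi(a))^{**}$ by minimality of $z$. Since $\I_\omega$ is a finite intersection of these ideals, $z \Q^{**} \subseteq \I_\omega^{**}$. By Kaplansky's density theorem, we may approximate the $y_i$ by elements of $\I_\omega$. This proves Step 1.

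\smallskip
\emph{Step 2. For $k = 0, 1$, let $E_k$ be the linear span of the sets $\phi(\A^+) x_{\omega, k} \Q$, $\omega \in \Omega$. Then $E_0^* \phi(\A^+) E_1 = 0$. For either $k$, each $\gamma$ as in Step 1 is a point-norm limit of maps $v^* \phi(\cdot) v$ with $v \in E_k$.}

By (\ref{equ:Kadison}) and \ref{df:Ample}(b),
\begin{equation} \label{equ:Orthogonal}
x_{\omega, k}^* \phi(a) x_{\omega', l} =
\begin{cases}
\omega(a)\, x_{\omega, k}^* x_{\omega, k} & \text{if } (\omega, k) = (\omega', l), \\
0 & \text{otherwise.}
\end{cases}
\end{equation}
This gives the first assertion. Given the map (\ref{equ:Elementary}), choose $b \in \Q$ so that $b^* x_{\omega, k}^* x_{\omega, k} b$ is close to an element of an approximate unit of $\I_\omega$ which almost fixes the $y_i$. For $v = \sum_i \phi(c_i) x_{\omega, k} b y_i$, the map $v^* \phi(\cdot) v$ is then close to (\ref{equ:Elementary}). For a finite sum of elementary maps, first collect the terms with the same $\omega$, and then add the resulting elements $v$. The cross terms vanish by (\ref{equ:Orthogonal}).

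\smallskip
\emph{Step 3. Construction of the embedding.}

The matrix entries $\rho(a)_{ij}$ lie in $\Ideal(\phi(a))$ for all $a \in \A^+$. For $a \in \A$ this is equivariance, and for $a \notin \A$ the element $\phi(a)$ is full by (\ref{equ:Scalar}). So Step 2 applies to the completely positive contractions
$$\gamma_n(a) = \sum_{i,j \leq n} S_i \rho(a)_{ij} S_j^*.$$
Let $a_1 = 1, a_2, \ldots$ be dense in $\A^+$. Choose $v_n$, alternately in $E_0$ and $E_1$, with $\| v_n^* \phi(a_l) v_n - \gamma_n(a_l) \| < 1/n$ for $l \leq n$. Joining the $v_n$ as in \ref{para:Join} gives a bounded path with $S_i^* v_r^* \phi(a_l) v_r S_j \rightarrow \rho(a_l)_{ij}$ for all $i, j, l$. By Lemma \ref{lem:Glue}, there is a $v \in \Q$ with
$$S_i^* v^* \phi(a) v S_j = \rho(a)_{ij} \quad \text{for all } i, j \text{ and } a \in \A^+.$$
Define $V : H \rightarrow \Q$ by $V \xi = v \sum_i S_i \xi_i$. Then $\langle V \xi, \phi(a) V \eta \rangle = \langle \xi, \rho(a) \eta \rangle$ for all $a \in \A^+$. The case $a = 1$ shows that $V$ preserves inner products. Expanding the inner product of $\phi(a) V \xi - V \rho(a) \xi$ with itself now gives $0$. So $V$ is an embedding.
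\end{proof}

\begin{para}
We now turn to homotopies. Let $D$ be the set of dyadic rationals in $[0,1)$, and let $L = \ell^2(D) \otimes H = \bigoplus_{t \in D} H$. A bounded function $f : [0,1] \rightarrow \Ll(H)$ gives two diagonal operators on $L$, which differ only in the summand indexed by $0$:
$$f^0 = f(0) \oplus \bigoplus_{t \in D - \{0\}} f(t), \qquad f^1 = f(1) \oplus \bigoplus_{t \in D - \{0\}} f(t).$$
Operators on $\ell^2(D)$ and operators on $H$ act on $L$, and they commute with each other.
\end{para}

\begin{lem} \label{lem:Shift}
There is a norm continuous path $\{u_r\}_{r \geq 1}$ of unitaries on $\ell^2(D)$, with each $u_r - 1$ of finite rank, such that
$$u_r f^0 - f^1 u_r \rightarrow 0 \quad \text{for all } f \in C([0,1], \Kk(H)).$$
\end{lem}

\begin{proof}
Let $m_0$ and $m_1$ be the two diagonal operators on $\ell^2(D)$ given in this way by the function $t \mapsto t$. Polynomials with coefficients in $\Kk(H)$ are dense in $C([0,1], \Kk(H))$, so it suffices to arrange that $u_r m_0 - m_1 u_r \rightarrow 0$.

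Let $D_n = D \cap 2^{-n} \mathbb{Z}$. Let $u_n$ shift the basis vectors indexed by $D_n$ according to $t \mapsto t + 2^{-n} \pmod 1$, and fix the others. Then $\| u_n m_0 - m_1 u_n \| = 2^{-n}$. The permutation $u_n^* u_{n+1}$ is the product of the disjoint transpositions $(t,\ t + 2^{-n-1})$, $t \in D_n$. So $u_n^* u_{n+1} = 1 - 2 p_n$, where $p_n$ is a finite rank projection with $\| [p_n, m_0] \| \leq 2^{-n}$. Put $u_{n+s} = u_n \exp(i \pi s p_n)$ for $0 \leq s \leq 1$.
\end{proof}

\begin{prop} \label{prop:Stable}
Let $\phi$ and $\psi$ be equivariant extensions with $[\phi] = [\psi]$ in $KK(X; \A, \Q)$.

Then there are an equivariant representation $\rho$ on $H$ and a norm continuous path of unitaries $U_r \in 1 + \Kk(\Q \oplus H)$ such that
$$U_r (\phi \oplus \rho)(a) - (\psi \oplus \rho)(a) U_r \rightarrow 0 \quad \text{for all } a \in \A.$$
\end{prop}

\begin{proof}
Let $\{(\alpha_t, \beta_t)\}$ be a homotopy from $(\phi \oplus 0, 0)$ to $(\psi \oplus 0, 0)$. The functions $\alpha(a)$ and $\beta(a)$ of $t$ are multipliers of $C([0,1], \Kk(H))$, and their difference lies in this algebra. The algebra has an approximate unit of constant functions. Taking convex combinations, we get an approximate unit $\{e_n\}$ of constant positive contractions which is quasicentral for $\alpha(\A)$ and $\beta(\A)$ (\cite{Arveson} Theorem 1). Interpolate linearly to get $\{e_r\}_{r \geq 1}$, and put $c_r = (1 - e_r^2)^{1/2}$.

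Let $\{a_l\}$ be dense in $\A$. Speed up the path of Lemma \ref{lem:Shift} so that $\| u_r f^0 - f^1 u_r \| < 1/n$ whenever $r \geq n$ and $f$ is one of the functions $e_m \alpha(a_l)$, $e_m \beta(a_l)$ with $l, m \leq n + 1$.

We now suppress $r$ and $a$, and use $\approx$ to mean that the difference tends to $0$ in norm, as $r \rightarrow \infty$, for each $a \in \A$. For $\gamma \in \{\alpha, \beta\}$ and $i \in \{0, 1\}$, our choices give
$$e \gamma^i \approx \gamma^i e, \qquad c \gamma^i \approx \gamma^i c, \qquad c \alpha^i \approx c \beta^i, \qquad u e \gamma^0 \approx e \gamma^1 u.$$
Since $u$ commutes with $e$ and $c$, the matrices
$$W = \begin{pmatrix} e u & -c \\ c & e u^* \end{pmatrix} \quad \text{and} \quad R = \begin{pmatrix} e & -c \\ c & e \end{pmatrix}$$
are unitaries on $L \oplus L$. The four relations yield $R (\alpha^1 \oplus \beta^1) \approx (\alpha^1 \oplus \beta^1) R$ and
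$$W (\alpha^0 \oplus \beta^1)
= \begin{pmatrix} e u \alpha^0 & -c \beta^1 \\ c \alpha^0 & e u^* \beta^1 \end{pmatrix}
\approx \begin{pmatrix} \alpha^1 e u & -\alpha^1 c \\ \beta^0 c & \beta^0 e u^* \end{pmatrix}
= (\alpha^1 \oplus \beta^0) W.$$
But $\beta^0 = \beta^1$, because $\beta_0 = \beta_1 = 0$. So $U = R^* W$ satisfies
$$U (\alpha^0 \oplus \beta^0) \approx (\alpha^1 \oplus \beta^0) U.$$
The entries of $W - R$ are $(u - 1) \otimes e$, $(u^* - 1) \otimes e$ and $0$. These are compact, so $U - 1$ is compact.

Finally, split off the first copy of $\Q$ from the summand indexed by $0$ in the first copy of $L$. This writes $L \oplus L \cong \Q \oplus H$, with $\alpha^0 \oplus \beta^0 = \phi \oplus \rho$ and $\alpha^1 \oplus \beta^0 = \psi \oplus \rho$ for a single equivariant representation $\rho$.
\end{proof}

\begin{thm} \label{thm:Common}
Suppose that $\Q$ is $K_1$-injective and that every member of $\cS_\sigma$ is ample.

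Then $\ee_\sigma(\A, \B)$ is an abelian group under the BDF sum, and $\phi \mapsto [\phi]$ induces a group isomorphism
$$\Gamma : \ee_\sigma(\A, \B) \rightarrow KK(X; \A, \Q).$$
\end{thm}

\begin{proof}
By \ref{para:Ext} and \ref{para:KK}, $\Gamma$ is well defined, $\cS_\sigma$ is closed under BDF sums, and $[\phi \dotplus \psi] = [\phi] + [\psi]$. So it suffices to prove that $\Gamma$ is bijective. Fix $\theta \in \cS_\sigma$.

\smallskip
\emph{Surjectivity.} Given $x \in KK(X; \A, \Q)$, choose a cocycle with $[\alpha, \beta] = x - 2 [\theta]$, and put $\delta = \alpha - \beta$. By Proposition \ref{prop:Embed}, there is an embedding $V$ of $(H, \beta)$ in $(\Q, \theta)$. Define
$$\psi(a) = \theta(a) + j_V(\delta(a)) \in \Q.$$
Since $\delta(ab) = \beta(a) \delta(b) + \delta(a) \beta(b) + \delta(a) \delta(b)$, the identities (\ref{equ:j}) show that $\psi$ is a *-homomorphism. They also give $\psi(a) V = V \alpha(a)$. The matrix entries of $\delta(a)$ lie in $\Ideal(\sigma(a))$, so $\psi$ is equivariant.

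To find $[\psi]$, consider the Hilbert $C([0,1], \Q)$-module
$$F = \{ f \in C([0,1], \Q) : f(1) \in VH \}.$$
It is countably generated, by the function $1 - t$ and the constant functions given by the images under $V$ of the standard basis of $H$. Both $\psi$ and $\theta$ act on $F$ by pointwise multiplication. Their difference is compact on $F$, as $j_V(\delta(a))$ is a limit of sums of elements $(V \xi)(V \eta)^*$. The fibre of this pair at $0$ is $(\psi, \theta)$ on $\Q$, and $V$ identifies its fibre at $1$ with $(\alpha, \beta)$.

Add the zero representation on $\ell^2(C([0,1], \Q))$. By Kasparov's stabilization theorem (\cite{JT} Theorem 1.1.24), $F \oplus \ell^2(C([0,1], \Q)) \cong \ell^2(C([0,1], \Q))$, so the fibres now form a homotopy of cocycles. Thus $[\psi] - [\theta] = [\alpha, \beta]$. By \ref{para:Ext}, $\theta \dotplus \psi$ belongs to $\cS_\sigma$, and its class is $x$.

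\smallskip
\emph{Injectivity.} Let $\phi, \psi \in \cS_\sigma$ with $[\phi] = [\psi]$. Take $\rho$ and $\{U_r\}$ from Proposition \ref{prop:Stable}, and let $V$ embed $(H, \rho)$ in $(\Q, \theta)$. Then $1 \oplus V$ embeds $\phi \oplus \rho$ in $\phi \oplus \theta$, and it also embeds $\psi \oplus \rho$ in $\psi \oplus \theta$. The map $j = j_{1 \oplus V}$ is the identity on the upper left corner $\Q$. Hence, by (\ref{equ:j}), the unitaries $w_r = 1 + j(U_r - 1) \in \M_2(\Q)$ satisfy
$$w_r (\phi \oplus \theta)(a) - (\psi \oplus \theta)(a) w_r = j \big( U_r (\phi \oplus \rho)(a) - (\psi \oplus \rho)(a) U_r \big) \rightarrow 0.$$
Apply Lemma \ref{lem:Glue} to these relations, for a dense sequence of $a$, together with $w^* w = w w^* = 1$. We get
\begin{equation} \label{equ:StablyEqual}
\phi \oplus \theta \cong \psi \oplus \theta.
\end{equation}

It remains to cancel $\theta$. An embedding defined on $\Q^n$ is given by a row over $\Q$, so it is adjointable and its range is a direct summand. Apply Proposition \ref{prop:Embed} to $\theta \oplus \theta \oplus 0$ and to $\theta \oplus 0$, and restrict to $\Q^2$ and $\Q$. This gives representations $\theta'$ and $\phi'$ with $\theta \cong \theta \oplus \theta \oplus \theta'$ and $\phi \cong \phi' \oplus \theta$. Substituting the first relation into the second gives $\phi \cong \phi \oplus \theta \oplus \theta'$. The same holds for $\psi$. So by (\ref{equ:StablyEqual}),
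$$\phi \cong \phi \oplus \theta \oplus \theta' \cong \psi \oplus \theta \oplus \theta' \cong \psi.$$

Thus $\psi = u \phi(\cdot) u^*$ for a unitary $u \in \Q$. Let $s$ be an isometry with $\phi(\A) s = 0$. The unitary $u (s u^* s^* + 1 - s s^*)$ also conjugates $\phi$ to $\psi$, and its $K_1$ class is $0$. It is therefore homotopic to $1$, and so it lifts to a unitary of $\Mul(\B)$.
\end{proof}

\section{Classifying extensions: The full case}

\begin{para}
As in \cite{NW1}, $\ee_f(\A, \B)$ denotes the full extensions with large complement, modulo unitary equivalence, and $\ee_{fpi}(\A, \B)$ is the subset given by the purely infinite ones. The algebra $\B$ has the \emph{strong corona factorization property} (strong CFP) if $1 \preceq b$ for every full positive $b \in \Q$. Every such $b$ is then properly infinite, so the two sets coincide.
\end{para}

\begin{para} \label{para:h}
In checking ampleness, one element can stand in for $L_\omega$. Let $\{a_n\}$ be dense in the unit ball of $L_\omega$, and put $h = \sum 2^{-n} a_n^* a_n$. Then $\phi(h) x = 0$ implies $\phi(L_\omega) x = 0$. Also $\omega(h) = 0$, so $\omega(g(h)) = g(0)$ for every continuous function $g$.
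\end{para}

\begin{lem} \label{lem:FullAmple}
Every full, purely infinite extension $\phi$ with large complement is ample.
\end{lem}

\begin{proof}
By \ref{para:Cuntz} and (\ref{equ:Scalar}), $1 \preceq \phi(a)$ for every nonzero positive $a \in \A^+$. This gives \ref{df:Ample}(a). It also shows that $\phi(a)^{1/2} \Q$ contains an isometry.

Let $\omega$ and $h$ be as in \ref{para:h}. It suffices to find an isometry $x$ with $\phi(h) x = 0$, since $x S_1$ and $x S_2$ then satisfy \ref{df:Ample}(b). If $0$ is isolated in the spectrum of $h$, take $x \in \phi(p) \Q$, where $p \neq 0$ is the spectral projection of $h$ at $0$. Otherwise, choose pairwise orthogonal continuous functions $g_n \geq 0$, with $g_n$ supported in $[0, 1/n]$ and $g_n(h) \neq 0$. Choose isometries $x_n \in \phi(g_n(h))^{1/2} \Q$. Then $x_n^* x_{n+1} = 0$ and $\| \phi(h) x_n \| \leq 1/n$. Joining them gives a path of isometries with $\phi(h) x_r \rightarrow 0$, and Lemma \ref{lem:Glue} provides $x$.
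\end{proof}

\begin{thm} \label{thm:Full} (Cf.\ \cite{NW1} Theorems 3.10 and 3.14.)
Let $\A$ be separable and nuclear. Let $\B$ be nonunital and $\sigma$-unital, with $\C(\B)$ properly infinite and $K_1$-injective.

Then $\Gamma : \ee_{fpi}(\A, \B) \rightarrow KK(\A, \C(\B))$ is an isomorphism of groups. If $\B$ has the strong CFP, the same is true with $\ee_f(\A, \B)$ as the domain.
\end{thm}

\begin{proof}
Every separable exact C*-algebra embeds in $O_2$ (\cite{KP} Theorem 2.8), and $O_2$ embeds nonunitally in $O_\infty = C^*(S_1, S_2, \ldots) \subseteq \Q$. Since $O_\infty$ is simple purely infinite, the resulting extension $\sigma$ is full and purely infinite. For this $\sigma$, we have $\ee_\sigma(\A, \B) = \ee_{fpi}(\A, \B)$ and $KK(X; \A, \Q) = KK(\A, \Q)$. Apply Lemma \ref{lem:FullAmple} and Theorem \ref{thm:Common}.
\end{proof}

\begin{para} \label{para:Z}
For the $\Z$-stable case, we quote two facts.
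\begin{enumerate}
\item If $\B$ is nonunital, separable and $\Z$-stable, then every separable C*-subalgebra of $\C(\B)$ commutes with a unital copy of $\Z$ in $\C(\B)$ (\cite{FS} Theorem A). This also follows from \cite{Farah} Theorem C, since $\C(\B)$ is a corner of $\C(\B^+ \otimes \Z \otimes \K)$, a reduction used in \cite{NW1}.
\item In the Cuntz semigroup of a $\Z$-stable C*-algebra, $(k+1) [a] \leq k [b]$ implies $[a] \leq [b]$ (\cite{Rordam} Theorem 4.5).
\end{enumerate}
\end{para}

\begin{thm} \label{thm:Z} (Cf.\ \cite{NW1} Theorem 3.18.)
Let $\A$ be separable and nuclear. Let $\B$ be nonunital, separable and $\Z$-stable, with $\C(\B)$ properly infinite.

Then $\Gamma : \ee_f(\A, \B) \rightarrow KK(\A, \C(\B))$ is an isomorphism of groups.
\end{thm}

\begin{proof}
We check the hypotheses of Theorem \ref{thm:Full}. The strong CFP is obtained as in \cite{NW1}. Given a full positive $b \in \Q$, choose a separable C*-subalgebra $\D$ containing $b, S_1, S_2$, in which $b$ is full. For some $k$, $(k+1) [1] \leq [1] \leq k [b]$ in the Cuntz semigroup of $\D$. By \ref{para:Z}(2), $1 \preceq b \otimes 1$ in $\D \otimes \Z$. By \ref{para:Z}(1), the inclusion of $\D$ extends to a unital *-homomorphism $\D \otimes \Z \rightarrow \Q$. So $1 \preceq b$ in $\Q$.

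Now let $u \in \Q$ be a unitary with $[u] = 0$. Take a unital copy of $\Z$ commuting with $u$, and a nonscalar unitary $w \in \Z$ homotopic to $1$. Then $1 + uw$ is full. Otherwise $w = -u^*$ in some nonzero quotient of $\Q$; the simple algebra $\Z$ embeds in this quotient, so $w$ would be central in $\Z$. By the strong CFP and Lemma \ref{lem:K1}, $uw$ is homotopic to $1$, and hence so is $u$.
\end{proof}

\section{Classifying extensions: The purely infinite case}

In this section, $\Q$ is \emph{purely infinite}, that is, all of its nonzero positive elements are properly infinite. Every extension is then purely infinite. So $\sigma$ may be any essential extension, and $\ee_\sigma(\A, \B)$ is the set defined in \cite{NW1} Definition 4.1.

\begin{para} \label{para:KNZ}
In \cite{NW1} Theorem 4.15, $\B$ is nonunital, separable, simple and pure, its quasitraces are assumed to be traces, and it has quasicontinuous scale. For such algebras, quasicontinuity of the scale is equivalent to pure infiniteness of $\C(\B)$, and it implies that $\Mul(\B)$ has finitely many ideals (\cite{KNZ} Theorem 7.11 and Corollaries 4.8 and 7.12). If there are no nonzero traces, then $\B$ is purely infinite and $\C(\B)$ is simple purely infinite (\cite{LinScale}, \cite{LinCorona}). We only need to know that $\C(\B)$ is purely infinite and has finitely many ideals.
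\end{para}

\begin{lem} \label{lem:PIAmple}
Suppose that $\Q$ is purely infinite and has finitely many ideals.

Then every extension $\phi$ is ample, and $\Q$ is $K_1$-injective.
\end{lem}

\begin{proof}
Condition \ref{df:Ample}(a) is clear. Let $\omega$ and $h$ be as in \ref{para:h}. As there are finitely many ideals, $\I_\omega$ is generated by one positive element $q$. Put $b_n = \phi((1/n - h)_+)$. Since $\omega((1/n - h)_+) \neq 0$, we have $q \in \Ideal(b_n)$, and so $q \preceq b_n$. Choose $x_n \in b_n^{1/2} \Q$ with $x_n^* x_n \rightarrow q$. Then $\| \phi(h) x_n \| \leq \| x_n \|/n \rightarrow 0$.

Place $x_n$ in the $(1,1)$ entry of $\M_2(\Q)$ for odd $n$, and in the $(2,1)$ entry for even $n$. Join these matrices and apply Lemma \ref{lem:Glue}. The first column of the resulting matrix consists of elements $y, z$ with
$$\phi(h) y = \phi(h) z = 0 \quad \text{and} \quad y^* y + z^* z = q.$$
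So $d = y y^* + z z^*$ satisfies $\phi(h) d = 0$ and $\I_\omega \subseteq \Ideal(d)$. By finiteness again, $\Ideal(d) = \Ideal((d - \epsilon)_+)$ for some $\epsilon > 0$. Since $d \oplus d \preceq d$, there are $g_0, g_1 \in \Q$ with $g_k^* d g_l = \delta_{kl} (d - \epsilon)_+$. By \ref{para:Cuntz}, the elements $x_{\omega, k} = d^{1/2} g_k$ satisfy \ref{df:Ample}(b).

Finally, let $u \in \Q$ be a unitary with $[u] = 0$. Each proper ideal contains $1 + \lambda u$ for at most one $\lambda$ in the unit circle. So $1 + \lambda u$ is full for some such $\lambda$, and then $1 \preceq |1 + \lambda u|^2$. By Lemma \ref{lem:K1}, $\lambda u$ is homotopic to $1$, and hence so is $u$.
\end{proof}

\begin{thm} \label{thm:PI} (Cf.\ \cite{NW1} Theorem 4.15.)
Let $\A$ be separable and nuclear. Let $\B$ be nonunital and $\sigma$-unital, and suppose that $\C(\B)$ is purely infinite with finitely many ideals. (By \ref{para:KNZ}, this includes the simple pure C*-algebras with quasicontinuous scale considered in \cite{NW1}.) Let $\sigma : \A \rightarrow \C(\B)$ be an essential extension, and let $X = \Prim(\C(\B))$ act as in \ref{para:KK}.

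Then
$$\Gamma : \ee_\sigma(\A, \B) \rightarrow KK(X; \A, \C(\B))$$
is an isomorphism of groups.
\end{thm}

\begin{proof}
The unit of $\C(\B)$ is properly infinite, so the standing assumptions of \ref{para:Standing} hold. Lemma \ref{lem:PIAmple} supplies the hypotheses of Theorem \ref{thm:Common}.
\end{proof}

\end{document}
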